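\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{On partitioning a text for compression in linear time\\ and to high precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to cut a string of length $n$ into pieces so that the total size of
the separately compressed pieces is smallest. For entropy-based estimates of
these sizes, Ferragina, Nitto and Venturini gave a $(1+\eps)$-approximation
running in $O(n\eps^{-1}\log n)$ time, and asked for an exact $o(n^2)$-time
algorithm. Ottaviano and Venturini later obtained $O(n\eps^{-1}\log(1/\eps))$ time
for costs in which a cut adds at most a fixed header. We improve both bounds. For
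zero-th order compressors we give a deterministic $(1+\eps)$-approximation in
$O(n\eps^{-1/2}\log(2/\eps))$ time and $O(n)$ space, over any polynomial-size
alphabet and without assuming a fixed header. For $k$-th order compressors over
$\sigma$ symbols the time is $O(n\eps^{-1/2}\log\min\{n,2\sigma^k/\eps\})$. We
assume a smoothness condition on the cost of the model, which the usual estimates
satisfy. We also compute the exact optimum in $O(n^2/\log^{1/2-o(1)}n)$ time for
the standard model costs, which answers the question above.
\end{abstract}

\section{Introduction}\label{sec:intro}

A compressor often does better on a text $T[1,n]$ when it is restarted at
well-chosen positions. Every piece then gets a statistical model that fits it, at
the price of storing more models. The {\em optimal partitioning problem} asks for
the cuts that minimize the total output size. It arose in the compression of
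tables \cite{BCCFM,BFG}, and it also underlies compression boosting, where the
string to be cut is a Burrows-Wheeler transform \cite{FGMS}.

Ferragina, Nitto and Venturini \cite{FNV} gave the first fast solution with a
guarantee relative to the optimum. They estimate the compressed size of a piece
as a multiple of its empirical entropy plus the cost of its model. With such
estimates dynamic programming takes quadratic time. They view it as a shortest
path computation, keep one edge per vertex for each power of $1+\eps$, and obtain
a $(1+\eps)$-approximation in $O(n\log_{1+\eps}n)=O(n\eps^{-1}\log n)$ time and
linear space. They leave open whether the exact optimum can be found in $o(n^2)$
time.

Ottaviano and Venturini \cite{OV}, working on Elias-Fano codes, observed that
edges of cost above $F/\eps$ can be dropped if every piece costs at least $F$ and
a cut adds $O(F)$. The time becomes $O(n\eps^{-1}\log(1/\eps))$. This hypothesis
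holds for a fixed header, but it fails when the model grows with the length or
with the alphabet of the piece. Pibiri and Venturini \cite{PV} point out that the
dependence on $\eps$ is the practical bottleneck of this method. They give an
exact linear-time algorithm for point-wise encoders, a class that excludes
entropy coders fitted to each piece.

The same recurrence appears in changepoint detection, where exact pruning rules
are often effective but remain quadratic in the worst case \cite{KFE,MHRF}.
Approximation schemes are known for least-squares costs \cite{MPST} and for a
prescribed number of pieces \cite{GKS,Tatti}. Data structures for range entropy
have been applied to the latter problem in \cite{EKS}. To our knowledge,
\cite{FNV} and \cite{OV} give the best bounds known for the problem studied here.

\smallskip
Let $0<\eps\le1$, and let the alphabet have size $\sigma=\mathrm{poly}(n)$. We
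prove the following results, for both semistatic and adaptive compressors. All
the algorithms are deterministic and use $O(n)$ space.
\begin{enumerate}
\item For zero-th order compressors, a $(1+\eps)$-optimal partition can be found
in $O(n\eps^{-1/2}\log(2/\eps))$ time (Theorem~\ref{th:h0}). For constant $\eps$
this is linear, hence optimal, whatever the alphabet. It improves on the bound of
\cite{OV} by a factor $\eps^{-1/2}$.
\item For $k$-th order compressors the time is
$O(n\eps^{-1/2}\log\min\{n,2\sigma^k/\eps\})$ (Theorem~\ref{th:hk}). This gains at
least a factor $\eps^{-1/2}$ over \cite{FNV}. In particular, a partition within
{\em one bit} of the optimal cost $\OPT$ can be found in $O(n\sqrt{\OPT}\log n)$
time (Corollary~\ref{cor:bit}).
\item The exact optimum can be found in $O(n^2(\log\log n)^{5/2}/\sqrt{\log n})$
time, for every order and alphabet (Theorem~\ref{th:exact}).
\end{enumerate}
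The first two results assume that the model cost is smooth, in the sense of
Section~\ref{sec:notation}. The third assumes the form of model cost given in
Section~\ref{sec:exact}. There is one regime in which the pruning of \cite{OV}
remains faster, namely a fixed header together with
$k\log\sigma\gg\eps^{-1/2}\log(2/\eps)$. We do not treat the page-aligned variant
of \cite{FNV} for move-to-front coding.

Our approximation rests on two ideas. First, instead of approximating costs by
constants, we approximate them on squares of edges $(i,j)$ by sums $x_i+y_j$. Such
a square is relaxed in time proportional to its side, and the error is of second
order, which is the source of the square root. The squares come from an adaptive
dyadic subdivision in the style of Birman and Solomyak \cite{BS}. Second, the
long edges leaving a block of vertices need only a few of those vertices as
sources. This is a local version of the rounding of dynamic programming values
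in \cite{GKS}, combined with the maximal edges of \cite{FNV}. Together with a
range-entropy structure that can be built in linear time, it removes the factor
$\log n$.

Section~\ref{sec:notation} fixes the cost model. Section~\ref{sec:solution}
presents the algorithm in terms of two abstract tools. These are supplied for
zero-th order compressors in Section~\ref{sec:h0} and for $k$-th order compressors
in Section~\ref{sec:hk}. Section~\ref{sec:exact} contains the exact algorithm.

\section{Notation}\label{sec:notation}

Logarithms are binary unless written $\ln$, and $n\ge2$. As in \cite{FNV},
arithmetic operations, logarithms and comparisons on costs take constant time. A
{\em dyadic block} is a set of integers $[a,a+\ell)$, where $\ell$ is a power of
two that divides $a$.

Let $g(x)=x\log x$ for semistatic compressors and $g(x)=\log(x!)$ for adaptive
ones, with $g(0)=0$. If the symbol $a$ occurs $n_a$ times in a string $U$, we put
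\[ h_0(U)=g(|U|)-\sum_a g(n_a). \]
Fix an order $k\ge0$. A {\em gram} is a substring of length $k+1$. Its first $k$
symbols are its {\em context} and its last symbol is its {\em letter}. Let $u_S$
list the letters of the grams of $S$ that have context $u$, from left to right,
and let $h(S)=\sum_u h_0(u_S)$. Thus $h(S)$ is $|S|$ times the (adaptive) $k$-th
order empirical entropy of $S$. Following \cite{FNV}, a piece $S$ costs
\[ c(S)=\lambda\,h(S)+f(|S|,d(S)). \]
Here $\lambda>0$ is a constant, $d(S)$ is the number of distinct symbols of $S$,
and the {\em model cost} $f$ is computable in constant time. The cost of a
partition is the sum of the costs of its pieces, and $\OPT$ is its minimum.

Write $f'(N,d)=f(N,d+1)-f(N,d)$. We call $f$ {\em smooth} if there is a constant
$K$ such that, for all positive integers $N$ and $d$:
\begin{itemize}
\item[(F1)] $f(1,1)\ge1$, $f'\ge0$, and both $f$ and $f'$ are nondecreasing in $N$;
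\item[(F2)] $f(2N,2d)\le Kf(N,d)$, and $f'(N',d')$ is within a factor $K$ of
$f'(N,d)$ whenever $N\le N'\le 2N$ and $d/2\le d'\le 2d$;
\item[(F3)] $f(N+2,d)-2f(N+1,d)+f(N,d)\ge-Kf(N,d)/N^2$, and\\
$f'(N,d+1)-f'(N,d)\ge-Kf'(N,d)/d$.
\end{itemize}
We assume smoothness everywhere except in Section~\ref{sec:exact}. A fixed header
of any size $F\ge1$ is smooth, and so are sums of smooth costs. The estimates
listed in \cite{FNV} are $N+d\log d$ for Huffman coding, $d\log N+(\log N)/N$ for
Arithmetic coding, and $d^{k+1}\log N+N\log d\,\log\log N/\log N$ for order $k$.
They are smooth once the arguments of the last two are shifted by a small
constant, so that no logarithm vanishes.\footnote{Some such convention is needed
in any case, since otherwise a one-symbol piece would be free. One may also
replace $d$ by $\sigma$ in these formulas. The term $d^{k+1}$ requires constant
$k$, while $\sigma^{k+1}$ allows any $k$.}

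Let $\gamma(x)=g(x+2)-2g(x+1)+g(x)$. With $y=x+1$, this equals $\log(1+1/y)$ in
the adaptive case and $\log e\sum_{r\ge1}y^{1-2r}/(r(2r-1))$ in the semistatic
case. Hence
\begin{equation}\label{eq:gamma}
\gamma \mbox{ is decreasing, and } 0<\gamma(x)\le 2/(x+1).
\end{equation}
In particular $g$ is convex, so inserting a symbol in $U$ never decreases
$h_0(U)$. Together with (F1), (F2) and $h(S)\le|S|\log|S|$, this gives the
following fact, where $c_0=f(1,1)$.

\begin{fact}\label{fact:mono}
If $S'$ is a nonempty substring of $S$, then
$c_0\le c(S')\le c(S)\le(|S|+1)^{O(1)}c_0$.
\end{fact}

\begin{fact}\label{fact:minority}
Let $|U|=N$, and let a most frequent symbol of $U$ occur $N-m$ times, with
$m\ge1$. Then $m(2+\ln(N/m))\le 6h_0(U)$. In particular $m\le3h_0(U)$.
\end{fact}
\begin{proof}
For both choices of $g$ we have $h_0(U)\ge\log(N!/\prod_a n_a!)$. If $m\le N/2$,
this is at least $\log\binom Nm\ge m\log(N/m)\ge m$, which suffices. Otherwise
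every symbol occurs fewer than $N/2$ times, and the alphabet splits into two
groups that each cover at least $N/3$ positions. Then $h_0(U)\ge N/3$, while
$m(2+\ln(N/m))\le2N$.
\end{proof}

We give integer names in $[1,n]$ to the symbols, contexts and grams of $T$. This
takes $O(n)$ time with the suffix and LCP arrays \cite{KSB}. We keep a single
{\em window} over $T$, with a counter for every name. Moving an end of the window
by one position changes at most three counters, so its values $h$, $d$ and $c$
are maintained in constant time per move.

\section{The problem and our solution}\label{sec:solution}

As in \cite{FNV}, partitions are paths from $0$ to $n$ in the graph that has
vertices $0,\ldots,n$ and, for all $i<j$, an edge $(i,j)$ of cost
$c(i,j)=c(T[i+1,j])$. We keep a label $L[j]$ at each vertex, initially $0$ for
$j=0$ and infinite otherwise. To {\em relax} $(i,j)$ with a weight $w\ge c(i,j)$
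means to lower $L[j]$ to $L[i]+w$, if this is smaller, and to record $i$ as the
predecessor of $j$. Following predecessors from $n$ gives a partition of cost at
most $L[n]$. It therefore suffices to obtain labels such that
\begin{equation}\label{eq:goal}
L[j]\le L[i]+(1+\eps)\,c(i,j)\qquad\mbox{for every edge }(i,j).
\end{equation}
Throughout we put $\delta=\eps/5$.

\subsection{A tiling strategy}\label{sub:tiling}

We regard edges as points of the plane. A {\em square} of side $s$ is a set
$Q=[a,a+s]\times[b,b+s]$ with integer corners, and a {\em cell} is a square of
side one. The {\em inner corner} $\inn(Q)=(a+s,b)$ stands for the shortest
substring in $Q$, of length $z=b-a-s$. The {\em outer corner} $\out(Q)=(a,b+s)$
stands for the longest one. We call $Q$ {\em regular} if
\[ a\ge0,\qquad b+s\le n,\qquad z\ge2s,\qquad\mbox{and either } z\ge k
\mbox{ or } z+2s\le k. \]
Every square contained in a regular square is regular. For the cell with inner
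corner $(i,j)$, define the mixed difference
\[ \rho=c(i-1,j+1)-c(i-1,j)-c(i,j+1)+c(i,j). \]
For a function defined on cells, its value on a square means its sum over the
cells of that square. Our first tool is a {\em mass}. This is a function
$M\ge|\rho|$ on regular cells such that, for a constant $\kappa$ and every
regular square $Q$ of side $s$:
\begin{itemize}
\item[(M1)] $M(Q)\le\kappa\,c(\out(Q))$;
\item[(M2)] if the window is at a point of $Q$, a number $\mu(Q)$ with
$M(Q)\le\mu(Q)\le\kappa M(Q)$ can be computed in $O(s)$ time.
\end{itemize}
For $(i,j)\in Q$, the sum of $\rho$ over $[i,a+s]\times[b,j]$ telescopes. Hence
\begin{equation}\label{eq:error}
|c(i,j)-c(i,b)-c(a+s,j)+c(a+s,b)|\le M(Q).
\end{equation}

Suppose that $[a,a+s)$ and $[b,b+s)$ are dyadic blocks. We say that $Q$ {\em owns}
the edges in $[a,a+s)\times[b,b+s)$. The {\em root} has $a=b=0$, and its side is
the least power of two above $n$. The {\em tiles} are the squares obtained from
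the root by repeated quartering that own at least one edge. Starting from the
root, we process a tile $Q$ as follows.
\begin{enumerate}
\item If $s=1$, relax its only edge with its exact cost.
\item Otherwise, if $Q$ is regular and $\mu(Q)\le\frac\delta2c(\inn(Q))$, relax
all the edges it owns with the weights
\[ w(i,j)=c(i,b)+c(a+s,j)-c(a+s,b)+\mu(Q). \]
\item Otherwise {\em split} $Q$: process its children in lexicographic order of
$(a,b)$.
\end{enumerate}
In step 2 we have $c(i,j)\le w(i,j)\le(1+\delta)c(i,j)$, by \eqref{eq:error} and
Fact~\ref{fact:mono}. The step takes $O(s)$ time: we slide the window along two
sides of $Q$, compute $\min_i(L[i]+c(i,b))$ once, and update each $L[j]$. Moving
the window between the children of a tile also takes $O(s)$ time. So the running
time is proportional to the total side of the split tiles.

To bound this total, put $G=\kappa c$. Call a tile {\em tame} if it is regular and
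$M(Q)\le2G(\inn(Q))$, and {\em wild} otherwise. Descendants of tame tiles are
tame, so ancestors of wild tiles are wild.

\begin{lemma}\label{lem:wild}
The total side $P$ of the wild tiles is $O(n\log n)$.
\end{lemma}
\begin{proof}
For a tile $Q$ of side $s$, let $Q^t$ be the concentric square of side $(2t+1)s$,
and let $A=256$. A wild tile is {\em peripheral} if $Q^A$ is not regular. Any
other wild tile is {\em heavy} if $M(Q^A)<2M(Q^3)$, and {\em light} otherwise.

\smallskip\noindent{\em Peripheral tiles.}
Such a tile lies within distance $O(s)$ of one of the lines $i=0$, $j=n$, $j=i$
and $j=i+k$. There are $O(n/s)$ of them for each $s$, so their total side is
$O(n\log n)$.

\smallskip\noindent{\em Heavy tiles.}
Charge a heavy tile of side $s$ to its ancestor of side $128s$. This ancestor
exists because $Q^A$ is regular, and it is wild. Let $Q$ and $R$ be charged to
the same tile, with $M(Q^3)\le M(R^3)$. Both $Q^3$ and $R^3$ lie in $Q^A$. They
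must share a cell, since otherwise $M(Q^A)\ge2M(Q^3)$. So $Q$ and $R$ are offset
by at most $6s$ in each coordinate, and no tile is charged more than $49$ times.
The total side of the heavy tiles is thus at most $\frac{49}{128}P\le P/2$.

\smallskip\noindent{\em Light tiles.}
Assign a light tile $Q=[a,a+s]\times[b,b+s]$ to each of the $s$ lines $i+j=q$
with $a+b+s\le q<a+b+2s$. There are $O(n)$ lines, so it suffices to show that
each of them receives $O(\log n)$ tiles. On a given line, $s$ and $b$ determine
the tile.

Fix $q$ and let $G_q(j)=G(q-j,j)$, which is nondecreasing in $j$. If $e$ is an
integer such that $G_q$ takes values both below $2^e$ and at least $2^e$, let the
{\em mark} $j_e$ be the least $j$ with $G_q(j)\ge2^e$. By Fact~\ref{fact:mono}
there are $O(\log n)$ such integers $e$.

For a tile $Q$ assigned to the line, put $e_0=\lfloor\log M(Q)\rfloor$ and
$e=\lfloor\log M(Q^3)\rfloor\ge e_0$. Monotonicity, wildness and (M1) give
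\begin{align*}
G_q(b)&\le G(\inn(Q))<M(Q)/2<2^{e_0},\\
G_q(b+2s)&\ge G(\out(Q))\ge2^{e_0},\\
G_q(b+5s)&\ge G(\out(Q^3))\ge2^{e}.
\end{align*}
All the points used here lie in the regular square $Q^A$. It follows that
$j_{e_0}\in(b,b+2s]$ and $j_e\in(b,b+5s]$. We distinguish two cases.

Suppose first that $j_e\le b+3s$. Then the point $p=(q-j_e,j_e)$ lies in $Q^2$,
and all of $Q^A$ is within distance $(A+3)s$ of $p$ in each coordinate. Let $R$ be
another tile in this case, with the same $e$ and with side at least $2As$. Since
$p\in R^2$, we have $Q^A\subseteq R^3$. As $Q$ is light,
$M(R^3)\ge2M(Q^3)\ge2^{e+1}$, which is a contradiction. So each $e$ allows $O(1)$
sides, and each side allows at most three values of $b$. This case accounts for
$O(\log n)$ tiles.

Suppose now that $j_e>b+3s$. Then $(b,b+5s]$ contains two marks that are more
than $s$ apart. We count these tiles much as one counts well-separated pairs
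\cite{CK}. Let $W(s)$ be the number of them with side $s$, and let $\nu(s)$ be the
least number of intervals of length $s$ that cover all the marks. Choose at least
$W(s)/7$ of these tiles with the same residue of $b/s$ modulo $7$. In an optimal
cover, the two marks of a chosen tile lie in two different intervals, and
different chosen tiles use different intervals. Each such pair of intervals can
be replaced by $[b-s,b+6s]$. Hence $\nu(8s)\le\nu(s)-W(s)/7$. Summing over the
powers of two gives $\sum_sW(s)\le21\,\nu(1)=O(\log n)$.

\smallskip
Altogether $P\le P/2+O(n\log n)$.
\end{proof}

\begin{theorem}\label{th:tiling}
Given a mass, the procedure takes $O(n\delta^{-1/2}\log n)$ time and $O(n)$ space.
For any initial labels, it ends with $L[j]\le L[i]+(1+\delta)c(i,j)$ for every
edge.
\end{theorem}
\begin{proof}
Let $p<i<j$. A tile handled by step 1 or 2 has disjoint row and column blocks, so
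it cannot own both $(p,i)$ and $(i,j)$. Consider the split that separates these
two edges. The child owning $(p,i)$ is no larger in either coordinate, so it is
processed first. Thus $L[i]$ is final when $(i,j)$ is relaxed, and the inequality
follows.

The wild split tiles are covered by Lemma~\ref{lem:wild}. Every maximal tame tile
is a child of a wild one, so the maximal tame tiles have total side at most $2P$.
Let $R$ be one of them, of side $s$. A split tile $Q\subseteq R$ satisfies
$\kappa M(Q)\ge\mu(Q)>\frac\delta2c(\inn(R))$, whereas
$M(R)\le2\kappa\,c(\inn(R))$. So at most $4\kappa^2/\delta$ tiles are split at
each depth below $R$. Their total side is at most
\[ \sum_{t\ge0}\min\{4^t,4\kappa^2/\delta\}\,s\,2^{-t}=O(s/\sqrt\delta). \]
Summing over $R$ gives the time bound.
\end{proof}

\subsection{A space and time efficient treatment of the long edges}\label{sub:long}

To remove the factor $\log n$ we use tiles only for short edges. The other edges
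need our second tool. An {\em estimator with overhead $D\ge1$} is a data structure
that is built in $O(n\delta^{-1/2}\log(1/\delta))$ time and $O(n)$ space. Given an
edge with $j-i=\ell$, it returns a value $\hat c(i,j)$ between $c(i,j)$ and
$(1+\delta)c(i,j)$ in $O(D\delta^{-1/2}\ell^{2/3}\log(\ell+1))$ time.

Let $B$ be the least power of two with $B\ge D^4\delta^{-10}$. If $B>n$ we just
apply Theorem~\ref{th:tiling}. Otherwise, call $(i,j)$ {\em short} if
$\lfloor j/B\rfloor-\lfloor i/B\rfloor\le1$, and {\em long} if not. The
{\em target} of a dyadic block $[a,a+\ell)$ is the set of vertices in
$[a+2\ell,a+4\ell)$. Every long edge goes from a dyadic block of size $\ell\ge B$
to its target. Indeed, take the largest power of two $\ell$ with
$\lfloor j/\ell\rfloor-\lfloor i/\ell\rfloor\ge2$; this difference is then $2$ or
$3$.

Let $C_\ell=\ell^{O(1)}c_0$ be the bound of Fact~\ref{fact:mono} for strings of
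length $4\ell$. Let $V_\ell$ consist of $0$ and of the numbers
$\delta c_0(1+\delta)^r\le4C_\ell$ with $r=0,1,\ldots$. For $\ell\ge B$ we have
$|V_\ell|=O(\delta^{-1}\log\ell)$.

We scan the dyadic blocks $J$ of size $B$ from left to right. An {\em offer} is a
candidate label, with its predecessor, for a range of vertices not yet scanned.
For each $J$ we do the following.
\begin{enumerate}
\item Give each vertex of $J$ the best offer it has received, if any.
\item Run the tiling procedure on the substring spanned by $J$ and the preceding
block, changing only the labels of $J$. These labels are now final.
\item Let $z$ be the last vertex of $J$. Consider each dyadic block $I$ of size
$\ell\ge B$ that ends at $z$ and has a nonempty target $[j_1,j_2]$. For each pair
$\theta,W\in V_\ell$:
\begin{enumerate}
\item Find the last $x\in I$ with $L[x]\le L[z]-\theta$. Skip the pair if there is
none, or if $\hat c(x,j_1)>W$.
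\item By bisection, find $j^*\in[j_1,j_2]$ such that $\hat c(x,j^*)\le W$, and
either $j^*=j_2$ or $\hat c(x,j^*+1)>W$.
\item Offer $L[x]+W$, with predecessor $x$, to $[j_1,j^*]$.
\end{enumerate}
\end{enumerate}
The bisection does not need $\hat c$ to be monotone. Offers are valid
relaxations, because $c(x,j)\le c(x,j^*)\le W$ for all $j\in[j_1,j^*]$.

\begin{theorem}\label{th:general}
Given a mass and an estimator with overhead $D$, a $(1+\eps)$-optimal partition
can be computed in $O(n\eps^{-1/2}\log\min\{n,2D/\eps\})$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
We have $\log B=\Theta(\log(2D/\eps))$, so Theorem~\ref{th:tiling} settles the case
$B>n$. Let $B\le n$. We prove \eqref{eq:goal} by induction on $j$. Step 2 ensures
it for the short edges.

Let $(i,j)$ go from a block $I$ of size $\ell\ge B$ to its target. Let $z$ be the
last vertex of $I$, and put $\Delta=\max\{0,L[z]-L[i]\}$. If $i<z$, induction
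gives $\Delta\le2c(i,z)\le2c(i,j)$; if $i=z$, then $\Delta=0$. Take the largest
$\theta\in V_\ell$ with $\theta\le\Delta$. The vertex $x$ found for this $\theta$
exists and satisfies $x\ge i$: it is $z$ when $\theta=0$, and otherwise $i$ itself
passes the test in step 3(a). Moreover
\[ L[x]\le L[i]+\Delta-\theta\le L[i]+\max\{\delta c_0,\delta\Delta\}
   \le L[i]+2\delta\,c(i,j). \]
Now take the least $W\in V_\ell$ with $W\ge(1+\delta)c(x,j)$. Every
$j'\in[j_1,j]$ has $\hat c(x,j')\le W$, so $j^*\ge j$ and $j$ receives the offer.
Since $W\le(1+\delta)^2c(x,j)\le(1+\delta)^2c(i,j)$, we get
$L[j]\le L[i]+(1+5\delta)c(i,j)$, which is \eqref{eq:goal}.

We turn to the running time. Step 2 takes $O(n\delta^{-1/2}\log B)$ time overall,
and this also bounds the construction of the estimator. For step 3(a) we keep a
stack of the scanned vertices whose label is smaller than those of all later
scanned vertices. It is maintained in $O(n)$ total time, and its labels increase
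towards the top. The vertex $x$, if it exists, is among the top $\ell$ entries, so
it is found in $O(\log\ell)$ time.

An offer is recorded at the $O(\log\ell)$ dyadic blocks that partition its range,
and each block remembers only its best offer. When the scan enters a block, the
block passes that offer to its two halves. Thus step 1 takes $O(n)$ time and space
overall.

A block of size $\ell$ makes $O(|V_\ell|^2\log\ell)$ queries to the estimator. Its
work in step 3 is therefore
$O(D\delta^{-5/2}\ell^{2/3}\log^4\ell)=O(D\delta^{-5/2}\ell^{3/4})$. There are
$O(n/\ell)$ such blocks. Summing over the powers of two $\ell\ge B$ gives
$O(nD\delta^{-5/2}B^{-1/4})=O(n)$.
\end{proof}

\section{On zero-th order compressors}\label{sec:h0}

In this section we construct both tools for $k=0$, starting with the mass. Write
$\rho=\lambda\rho_h+\rho_f$, where $\rho_h$ and $\rho_f$ are the mixed differences
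of the entropy and of the model cost. Their signed sums over a square can be read
from its four corners, so it is enough to control each of them on one side. The
next lemma does this for the model cost, for any $k$. It is proved in Appendix A.

\begin{lemma}\label{lem:model}
There is a function $\eta\ge0$ on regular cells with $\rho_f\ge-\eta$, such that
$\eta(Q)=O(c(\out(Q)))$ for every regular square $Q$. If $Q$ has side $s$ and the
window is at a point of $Q$, then $\eta(Q)$ can be computed within a constant
factor in $O(s)$ time.
\end{lemma}

For the entropy we use the following inequality. A condition in square brackets
stands for $1$ if it holds and for $0$ otherwise.

\begin{lemma}\label{lem:mismatch}
For symbols $a_1,\ldots,a_p,b_1,\ldots,b_q$ and an integer $z\ge0$, let
\[ \Pi=\sum_{x=1}^p\sum_{y=1}^q\frac{[a_x\ne b_y]}{z+x+y-1}. \]
Then $\Pi\le12\,h_0(a_1\cdots a_pb_1\cdots b_q)$, and $\Pi$ can be computed within
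a factor $2$ in $O(p+q)$ time.
\end{lemma}
\begin{proof}
Let $N=p+q$. Fix a most frequent symbol, and call the $m$ occurrences of the other
symbols {\em rare}. Every nonzero term involves a rare occurrence, so we may assume
$m\ge1$. An occurrence with index $x$, on either side, contributes at most
$\sum_{t=x}^N1/t\le1+\ln(N/x)$. Hence
\[ \Pi\le2\sum_{x=1}^m\bigl(1+\ln(N/x)\bigr)\le2m\bigl(2+\ln(N/m)\bigr), \]
and Fact~\ref{fact:minority} gives the bound.

Replacing each denominator by $z+\max\{x,y\}$ multiplies $\Pi$ by a factor between
$1$ and $2$. To compute the new sum, insert $a_1,b_1,a_2,b_2,\ldots$ in this order,
keeping symbol counters for each side. At each insertion the counters give the
number of new unequal pairs in constant time, and all these pairs have the same
denominator. The counters are cleared afterwards in $O(p+q)$ time.
\end{proof}

Consider a cell that extends its inner string $S$ by a symbol $a$ on the left and
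a symbol $b$ on the right. If $a$ occurs $n_a$ times in $S$, then
\[ \rho_h=\gamma(|S|)-[a=b]\,\gamma(n_a). \]
Put $\pi=[a\ne b]/(|S|+1)$. By \eqref{eq:gamma} we have $\rho_h\le2\pi$. Define
\begin{equation}\label{eq:mass}
M=\lambda(4\pi-\rho_h)+(\rho_f+2\eta).
\end{equation}

\begin{lemma}\label{lem:mass}
The function $M$ is a mass.
\end{lemma}
\begin{proof}
We have $4\pi-\rho_h\ge\max\{|\rho_h|,2\pi\}$ and
$\rho_f+2\eta\ge\max\{|\rho_f|,\eta\}$. In particular $M\ge|\rho|$.

Let a regular square $Q$ have inner string $Z$ and outer string $XZY$. Then
$\pi(Q)$ is the sum $\Pi$ of Lemma~\ref{lem:mismatch}, with $z=|Z|$ and with $X$
and $Y$ read outwards from $Z$. So $\pi(Q)\le12h(XZY)$. By monotonicity,
\[ -\rho_h(Q)=h(XZ)+h(ZY)-h(XZY)-h(Z)\le h(XZY), \]
and similarly $\rho_f(Q)\le f(|XZY|,d(XZY))$. With Lemma~\ref{lem:model} this
proves (M1).

For (M2), compute $\rho_h(Q)$ and $\rho_f(Q)$ exactly by moving the window to the
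four corners. In \eqref{eq:mass}, replace $\pi(Q)$ and $\eta(Q)$ by the
constant-factor overestimates given by the two lemmas. This adds
$O(\lambda\pi(Q)+\eta(Q))$, which is $O(M(Q))$ by the first line of the proof.
\end{proof}

We now build the estimator. We express $d$, and approximately $h_0$, through the
total weight of the intervals of a fixed family that lie inside the query. The
following structure computes such totals without storing the family.

\begin{lemma}\label{lem:intervals}
Consider a family of weighted subintervals of $[1,N]$. Suppose that those of length
at most $\ell$ with a given endpoint can be listed in time $\tau(\ell)\ge1$. After
one enumeration of the family and $O(N)$ further time, and with $O(N)$ space, we
can compute the total weight of the intervals inside any query interval of length
$\ell$ in $O(\ell^{2/3}\tau(\ell))$ time.
\end{lemma}
\begin{proof}
An interval has class $t$ if its length is in $[8^t,8^{t+1})$. For class $t$, cut
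$[1,N]$ into segments of length $4^t$. Group the intervals into buckets according
to the segments of their two endpoints. There are $O(2^t)$ buckets for each left
segment, hence $O(N/2^t)$ in the class and $O(N)$ overall. Store the weight of
each bucket, and the prefix sums of these weights by left segment.

For a query, consider each class with $8^t\le\ell$. The prefix sums give the weight
of the buckets whose left segment is inside the query. We subtract those whose
right segment is not inside it, of which there are $O(4^t)$. Every other interval
of the class that lies in the query has an endpoint in one of at most two partially
covered segments. We list these in $O(4^t\tau(\ell))$ time and count each once.
Finally, $\sum_{8^t\le\ell}4^t=O(\ell^{2/3})$.
\end{proof}

\begin{lemma}\label{lem:estimator}
A string $U$ of length $N$ can be preprocessed in
$O(N\delta^{-1/2}\log(1/\delta))$ time and $O(N)$ space so that, for any substring
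$S$ of length $\ell$, we obtain $d(S)$ exactly and $h_0(S)$ with relative error
$O(\delta)$, in $O(\delta^{-1/2}\ell^{2/3}\log(\ell+1))$ time.
\end{lemma}
\begin{proof}
Store the list of occurrences of each symbol, and the rank of each position in its
list. As is usual in colored range counting \cite{GJS}, $\ell-d(S)$ is the number
of pairs of consecutive occurrences of a symbol that lie in $S$.
Lemma~\ref{lem:intervals} computes it.

\smallskip\noindent{\em Approximating $g$.}
Define knots by $t_0=1$ and $t_{r+1}=t_r+\max\{1,\lfloor\sqrt\delta\,t_r\rfloor\}$.
Each range $[y,2y)$ contains $O(\delta^{-1/2})$ knots. The function that
interpolates $g$ linearly between $0$ and the knots is
\[ \hat g(y)=\sum_r\beta_r\max\{0,y-t_r\}, \]
where $\beta_r\ge0$ is the change of slope at $t_r$. An integer $y$ strictly
between two knots lies in a gap of length at most $\sqrt\delta\,t_r$. Inside this
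gap the second differences of $g$ are at most $2/t_r$, by \eqref{eq:gamma}. Hence
$0\le\hat g(y)-g(y)=O(\delta y)$ for all integers $y\ge0$. For $y\ge1$, the slope
of $\hat g$ just to the left of $y$ is at most $g(2y)-g(2y-1)\le\log y+O(1)$, and
$g(y)\ge y\log y-O(y)$. Therefore
\begin{equation}\label{eq:beta}
\sum_{t_r<y}\beta_rt_r=y\sum_{t_r<y}\beta_r-\hat g(y)=O(y).
\end{equation}

\smallskip\noindent{\em The intervals.}
Let $w_r=\lceil\delta t_r\rceil$. Consider a symbol $a$ with occurrences
$p_1<\cdots<p_v$ in $U$. For each $r$ and each positive multiple $x$ of $w_r$ with
$x+t_r\le v$, take the interval $[p_x,p_{x+t_r}]$ with weight $\beta_rw_r$. The
whole family is enumerated in time
$O(N\sum_r1/w_r)=O(N\delta^{-1/2}\log(1/\delta))$. Intervals of length at most
$\ell$ come from knots below $\ell$, so
$\tau(\ell)=O(\delta^{-1/2}\log(\ell+1))$.

Suppose that $a$ occurs $n_a$ times in $S$. The indices $x$ such that
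$[p_x,p_{x+t_r}]$ lies in $S$ are $\max\{0,n_a-t_r\}$ consecutive integers. Counting
only the multiples of $w_r$, each $w_r$ times, changes this number by at most
$w_r-1\le\delta t_r$, and does not change it if $t_r\ge n_a$. By \eqref{eq:beta},
the intervals of $a$ inside $S$ have total weight $g(n_a)\pm O(\delta n_a)$.
Lemma~\ref{lem:intervals} gives the sum of these weights over all $a$.

\smallskip\noindent{\em The majority symbol.}
If a symbol fills more than half of $S$, we correct its contribution. Such a symbol
also fills more than half of one of the $O(\log(\ell+1))$ dyadic blocks that
partition $S$. For every dyadic block we precompute a candidate by the method of
Boyer and Moore \cite{BM}: pairs of distinct symbols are cancelled until only
copies of one symbol remain. We store this symbol, its number of remaining copies,
and one of its positions in the block. The summary of a block follows from those of
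its halves in constant time, so this takes $O(N)$ time.

For each candidate, a binary search over the ranks within $\ell$ of its stored
occurrence finds its first and last occurrence in $S$. This identifies the majority
symbol $a$, if there is one, in $O(\log^2(\ell+1))$ time. From the two ranks we
compute the weight of the intervals of $a$ inside $S$, in constant time per knot,
and replace it by $g(n_a)$.

We subtract the resulting sum from $g(\ell)$. Let $m=\ell-\max_an_a$. The error is
$O(\delta m)$ if there is a majority symbol. Otherwise it is $O(\delta\ell)$, and
$\ell\le2m$. In both cases it is $O(\delta h_0(S))$ by Fact~\ref{fact:minority}.
\end{proof}

The model cost is known exactly from $|S|$ and $d(S)$. Applying the lemma with a
small constant multiple of $\delta$, we get $c(S)$ with relative error at most
$\delta/3$. Dividing by $1-\delta/3$ gives an estimator with overhead $1$.
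Theorem~\ref{th:general} now yields our first main result.

\begin{theorem}\label{th:h0}
Let $T[1,n]$ be a text over an alphabet of size $\mathrm{poly}(n)$, and let
$0<\eps\le1$. For a zero-th order semistatic or adaptive compressor with a smooth
model cost, a partition of cost at most $(1+\eps)\OPT$ can be computed in
$O(n\eps^{-1/2}\log(2/\eps))$ time and $O(n)$ space.
\end{theorem}

Beyond Fact~\ref{fact:mono}, smoothness was used only for the mass. For constant
$\eps$ the block size $B$ is constant, and the short edges can be relaxed one by
one. So the $O(n)$ bound for constant $\eps$ holds for every model cost for which
Fact~\ref{fact:mono} is true.

\section{On $k$-th order compressors}\label{sec:hk}

The entropy $h$ is a sum of zero-th order entropies, one for each context. We apply
the previous constructions to each of them. Let $D\le\sigma^k$ be the number of
distinct contexts in $T$, or $1$ if there is none.

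\begin{lemma}\label{lem:hk}
For every $k$ there are a mass and an estimator with overhead $D$.
\end{lemma}
\begin{proof}
On a regular cell whose inner string $S$ is shorter than $k$, the entropy vanishes
at all four corners, and we put $\pi=0$. If $|S|\ge k$, the left extension adds one
gram, with context $u$ and letter $a$. The right extension adds one gram, with
context $v$ and letter $b$. Neither gram depends on the other extension. If $a$
occurs $n_{ua}$ times in $u_S$, then
\[ \rho_h=[u=v]\bigl(\gamma(|u_S|)-[a=b]\,\gamma(n_{ua})\bigr). \]
Thus $\rho_h\le2\pi$ for $\pi=[u=v][a\ne b]/(|u_S|+1)$. Define $M$ by
\eqref{eq:mass}.

Let $Q$ be a regular square of side $s$, with inner string $Z$ and outer string
$XZY$. If $|Z|<k$, then $h$ and $\pi$ vanish on $Q$. Otherwise, group the $s$ grams
added on each side by context, keeping their outward order. This takes $O(s)$ time
with arrays indexed by names. The contribution of a context $u$ to $\pi(Q)$ is the
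sum $\Pi$ of Lemma~\ref{lem:mismatch} for its two sequences of letters, with
$z=|u_Z|$. The window supplies $|u_Z|$, so $\pi(Q)$ is computed within a factor $2$
in $O(s)$ time. Also $\pi(Q)\le12\sum_uh_0(u_{XZY})=12h(XZY)$. The proof of
Lemma~\ref{lem:mass} now applies unchanged.

For the estimator, apply Lemma~\ref{lem:estimator} to $T$, in order to obtain $d$,
and to every string $u_T$. The latter strings have total length at most $n$. At
every $D$-th position, store for each context the number of grams with that context
that start earlier. This takes $O(n)$ time and space. For a substring $S$ of $T$,
each $u_S$ is a substring of $u_T$, and these counters locate all of them in $O(D)$
time. We add up their estimates. As all the values $h_0(u_S)$ are nonnegative, the
relative error remains $O(\delta)$, and we rescale as before.
\end{proof}

Combining this lemma with Theorem~\ref{th:general}, we obtain:

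\begin{theorem}\label{th:hk}
Let $T[1,n]$ be a text over an alphabet of size $\sigma=\mathrm{poly}(n)$, and let
$0<\eps\le1$. For a $k$-th order semistatic or adaptive compressor with a smooth
model cost, a partition of cost at most $(1+\eps)\OPT$ can be computed in
$O(n\eps^{-1/2}\log\min\{n,2\sigma^k/\eps\})$ time and $O(n)$ space.
\end{theorem}

Here $\eps$ may depend on the input. A first run with $\eps=1$ gives a value $U$
between $\OPT$ and $2\,\OPT$. A second run with $\eps=1/U$ gives the following.

\begin{corollary}\label{cor:bit}
A partition of cost at most $\OPT+1$ can be computed in $O(n\sqrt{\OPT}\log n)$ time
and $O(n)$ space.
\end{corollary}

When $\OPT=O(n\log\sigma)$ this is $O(n^{3/2}\log n\sqrt{\log\sigma})$. For the same
guarantee, the bounds of \cite{FNV,OV} are at least $n\cdot\OPT$, which in the worst
case is no better than dynamic programming.

\section{On the exact optimal partition}\label{sec:exact}

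In this section the model cost has the form
\begin{equation}\label{eq:form}
f(N,d)=\phi(N)+d\,\psi(N)+\chi(d),
\end{equation}
where $\phi$, $\psi$ and $\chi$ are arbitrary functions computable in constant time.
This includes the Huffman and Arithmetic estimates, every cost that depends on $d$
alone, and every cost that depends only on $N$ and $\sigma$.

We follow Fredman's method of precomputing decision trees for small subproblems
\cite{Fredman}. The trees come from the following result.

\begin{fact}[Kane, Lovett and Moran \cite{KLM}]\label{fact:klm}
Let $H\subset\mathbb Z^m$ be a set of vectors of $\ell_1$-norm at most $w$. There is
a deterministic decision tree of depth $O(m\log(mw)\log|H|)$ that, on any input
$\xi\in\mathbb R^m$, determines the sign of $\langle p,\xi\rangle$ for all $p\in H$.
Each of its queries asks for the sign of $\langle p,\xi\rangle$ or of
$\langle p-p',\xi\rangle$, with $p,p'\in H$.
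\end{fact}

Let $E[j]$ be the optimal cost of $T[1,j]$, so that $E[0]=0$ and
$E[j]=\min_{i<j}(E[i]+c(i,j))$. The fact applies because the $t^2$ candidates in a
tile of side $t$ depend linearly on only $O(t)$ numbers.

Consider a regular tile of side $t$ with inner string $Z$, and put $z=|Z|$ and
$d_0=d(Z)$. Its outer string has $2t$ additional symbols, and either $2t$ additional
grams or none. The {\em type} of the tile records which of these symbols, grams and
their contexts are equal, and which of the symbols occur in $Z$. There are
$2^{O(t\log t)}$ types. The {\em input vector} $\xi$ of the tile lists the following
$O(t)$ numbers, in an order fixed by the type:
\begin{enumerate}
\item the values $E[i]$ of its $t$ rows;
\item for each context and each gram, the values $\lambda(g(y+x)-g(y))$, where $y$ is
its count among the grams of $Z$, and $x$ ranges from $1$ to its count among the
additional grams;
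\item the values $\phi(z+x)+d_0\psi(z+x)$, $\psi(z+x)$ and $\chi(d_0+x)$, for
$0\le x\le2t$.
\end{enumerate}
With the window on $Z$, both the type and $\xi$ are computed in $O(t)$ time, by
renaming the items in order of first appearance.

For each edge owned by the tile, the definition of $c$ gives
\[ E[i]+c(i,j)-\lambda h(Z)=\langle p_{ij},\xi\rangle. \]
The integer vector $p_{ij}$ depends only on the type and on the position of $(i,j)$
in the tile. Its entries are $0$ or $\pm1$, except for the coefficient
$d-d_0\le2t$ of one value of $\psi$. So its $\ell_1$-norm is $O(t)$. Changing $i$ or
$j$ by one adds or removes one symbol and at most one gram, and therefore changes
only $O(1)$ entries of $p_{ij}$.

We need the minimum of each column of the tile.

\begin{lemma}\label{lem:tile}
After $2^{O(t\log^3t)}$ preprocessing time, the minima of $E[i]+c(i,j)$ in all the
columns of a regular tile of side $t$ can be computed from its type, its input vector
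and $h(Z)$ in $O(t^{3/2}\log t)$ time.
\end{lemma}
\begin{proof}
Fix a type, and let $H$ be the set of the differences of two vectors $p_{ij}$. Then
$|H|\le t^4$. By Fact~\ref{fact:klm}, some tree of depth $\Lambda=O(t\log^2t)$
determines a minimizing row for every column.

We find such a tree by exhaustive search. There are $t^{O(1)}$ possible queries, each
with three answers, hence $2^{O(t\log^3t)}$ sequences of at most $\Lambda$ queries and
answers. Call a sequence {\em final} if it is inconsistent, or if for every column
there is a row that it forces to be minimizing. Linear programming decides this in
$t^{O(1)}$ time. Call a sequence {\em winning} if it is final, or if some query extends
it to three winning sequences. We compute the winning sequences by decreasing length.
The empty sequence is winning, and this yields a tree. For each type we store the tree
and the sparse differences between adjacent vectors $p_{ij}$.

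Given a tile, let $r=\lceil\sqrt t/\log t\rceil$. Using the sparse differences, we
evaluate $\langle p_{ij},\xi\rangle$ on every $r$-th row in $O(t^2/r)$ time. Any other
entry is then obtained in $O(r)$ time from the nearest such row. A query of the tree
involves at most four entries. So we reach a leaf, and evaluate the $t$ minima it
names, in $O(t^2/r+\Lambda r)=O(t^{3/2}\log t)$ total time.
\end{proof}

Choose a power of two $t=\Theta(\log n/(\log\log n)^3)$, with a constant small enough
that the preprocessing takes $O(n)$ time and space. Process all the tiles of side $t$
in lexicographic order, lowering the values $E[j]$. The $O(n/t)$ irregular tiles, which
include the diagonal ones, are handled row by row in $O(t^2)$ time each. The regular
ones are handled by Lemma~\ref{lem:tile}. In this order each $E[i]$ is final before it
is used. Moving the window between tiles takes $O(n^2/t)$ time overall. The total is
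$O(nt+n^2\log t/\sqrt t)$, which proves:

\begin{theorem}\label{th:exact}
Let $T[1,n]$ be a text over an alphabet of size $\mathrm{poly}(n)$. For a semistatic or
adaptive compressor of any order whose model cost has the form \eqref{eq:form}, an
optimal partition can be computed in $O(n^2(\log\log n)^{5/2}/\sqrt{\log n})$ time and
$O(n)$ space.
\end{theorem}

\section{Conclusion}

We have shown that a near-optimal partition for a zero-th order compressor can be
computed in linear time over any polynomial-size alphabet. For every order, the factor
$1/\eps$ in the running time can be lowered to $1/\sqrt\eps$, and the exact optimum can
be computed in $o(n^2)$ time. The last saving is only polylogarithmic, and we do not
know how to reach $O(n^{2-\alpha})$ time for a constant $\alpha>0$. We also leave open
whether the exponent $1/2$ can be reduced, and whether the dependence on $\sigma^k$ in
Theorem~\ref{th:hk} can be removed.

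\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak. Piecewise-polynomial approximations of
functions of the classes $W_p^\alpha$. {\em Matematicheskii Sbornik}, 73(115), 1967.

\bibitem{BM} R.~S. Boyer and J~S. Moore. MJRTY: a fast majority vote algorithm. In
{\em Automated Reasoning: Essays in Honor of Woody Bledsoe}, 1991.

\bibitem{BCCFM} A.~L. Buchsbaum, D.~F. Caldwell, K.~W. Church, G.~S. Fowler, and
S.~Muthukrishnan. Engineering the compression of massive tables: an experimental
approach. In {\em Proc. SODA}, 2000.

\bibitem{BFG} A.~L. Buchsbaum, G.~S. Fowler, and R.~Giancarlo. Improving table
compression with combinatorial optimization. {\em J. ACM}, 50(6), 2003.

\bibitem{CK} P.~B. Callahan and S.~R. Kosaraju. A decomposition of multidimensional
point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
{\em J. ACM}, 42(1), 1995.

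\bibitem{EKS} A.~Esmailpour, S.~Krishnan, and S.~Sintos. Range (R\'enyi) entropy queries
and partitioning. arXiv:2312.15959.

\bibitem{FGMS} P.~Ferragina, R.~Giancarlo, G.~Manzini, and M.~Sciortino. Boosting textual
compression in optimal linear time. {\em J. ACM}, 52(4), 2005.

\bibitem{FNV} P.~Ferragina, I.~Nitto, and R.~Venturini. On optimally partitioning a text
to improve its compression. arXiv:0906.4692, 2009.

\bibitem{Fredman} M.~L. Fredman. New bounds on the complexity of the shortest path
problem. {\em SIAM J. Comput.}, 5(1), 1976.

\bibitem{GKS} S.~Guha, N.~Koudas, and K.~Shim. Approximation and streaming algorithms for
histogram construction problems. {\em ACM Trans. Database Syst.}, 31(1), 2006.

\bibitem{GJS} P.~Gupta, R.~Janardan, and M.~Smid. Further results on generalized
intersection searching problems: counting, reporting, and dynamization.
{\em J. Algorithms}, 19(2), 1995.

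\bibitem{KLM} D.~M. Kane, S.~Lovett, and S.~Moran. Near-optimal linear decision trees for
$k$-SUM and related problems. {\em J. ACM}, 66(3), 2019.

\bibitem{KSB} J.~K\"arkk\"ainen, P.~Sanders, and S.~Burkhardt. Linear work suffix array
construction. {\em J. ACM}, 53(6), 2006.

\bibitem{KFE} R.~Killick, P.~Fearnhead, and I.~A. Eckley. Optimal detection of
changepoints with a linear computational cost. arXiv:1101.1438.

\bibitem{MHRF} R.~Maidstone, T.~Hocking, G.~Rigaill, and P.~Fearnhead. On optimal multiple
changepoint algorithms for large data. arXiv:1409.1842.

\bibitem{MPST} G.~L. Miller, R.~Peng, R.~Schwartz, and C.~E. Tsourakakis. Approximate
dynamic programming using halfspace queries and multiscale Monge decomposition. In
{\em Proc. SODA}, 2011.

\bibitem{OV} G.~Ottaviano and R.~Venturini. Partitioned Elias-Fano indexes. In
{\em Proc. SIGIR}, 2014.

\bibitem{PV} G.~E. Pibiri and R.~Venturini. On optimally partitioning Variable-Byte codes.
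arXiv:1804.10949.

\bibitem{Tatti} N.~Tatti. Strongly polynomial efficient approximation scheme for
segmentation. arXiv:1805.11170.

\end{thebibliography}

\section*{Appendix A\\ Proof of Lemma \ref{lem:model}}

Consider a regular cell whose inner string has length $N$ and $d$ distinct symbols. Call
the cell {\em fresh} if neither of its two extending symbols occurs in the inner string.
Call it a {\em twin} if it is fresh and these two symbols are equal. Put
$\Gamma=f(N+2,d)-2f(N+1,d)+f(N,d)$. Expanding the mixed difference gives
\[ \rho_f-\Gamma=\begin{cases}
0 & \mbox{if neither symbol is new,}\\
f'(N+2,d)-f'(N+1,d) & \mbox{if exactly one is new,}\\
f'(N+2,d)-2f'(N+1,d) & \mbox{for a twin,}\\
f'(N+2,d)+f'(N+2,d+1)-2f'(N+1,d) & \mbox{for any other fresh cell.}
\end{cases} \]
By (F1) and (F3), we have $\rho_f\ge-\eta$ for $\eta=\eta_1+\eta_2$, where
\[ \eta_1=\frac{Kf(N,d)}{N^2},\qquad
   \eta_2=f'(N+1,d)\Bigl([\mbox{twin}]+\frac Kd\,[\mbox{fresh}]\Bigr). \]

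Now let $Q$ be a regular square of side $s$, with inner string $Z$ and outer string
$XZY$. Put $z=|Z|$ and $d_0=d(Z)\ge1$. Since $z\ge2s$, every cell of $Q$ has
$z\le N<N+1\le2z$.

\smallskip\noindent{\em The term $\eta_1$.}
There are $s^2$ cells, so $\eta_1(Q)\le K\,c(\out(Q))$. Let $X_x$ be the suffix of $X$ of
length $x$, and let $Y_y$ be the prefix of $Y$ of length $y$. The inner strings of the
cells are $X_xZY_y$ for $0\le x,y<s$. The value $d(X_xZY_y)$ is between
$\max\{d(X_xZ),d(ZY_y)\}$ and twice that number. By (F1) and (F2),
\[ \eta_1(Q)=\Theta\Bigl(\frac s{z^2}\Bigl(\sum_{x<s}f(z,d(X_xZ))
   +\sum_{y<s}f(z,d(ZY_y))\Bigr)\Bigr). \]
The window computes this expression in $O(s)$ time.

\smallskip\noindent{\em The term $\eta_2$.}
Let $\alpha_1,\ldots,\alpha_p$ be the distinct symbols of $X$ that do not occur in $Z$, in
order of first appearance when $X$ is read outwards. Define $\beta_1,\ldots,\beta_q$ in
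the same way for $Y$. A fresh cell lies at the first appearances of some $\alpha_x$ and
$\beta_y$. The cell of the pair $(x,y)$ is fresh if and only if
\[ \alpha_x\notin\{\beta_1,\ldots,\beta_{y-1}\}\quad\mbox{and}\quad
   \beta_y\notin\{\alpha_1,\ldots,\alpha_{x-1}\}, \]
and it is a twin if and only if $\alpha_x=\beta_y$.

Call $t=\max\{x,y\}$ the {\em level} of the pair. At its cell we have
$d_0+t-1\le d\le d_0+2t-2$, so $d$ is within a factor $2$ of $d_0+t$. By (F2),
$f'(N+1,d)$ is then within a factor $K$ of $\omega_t=f'(z,d_0+t)$. Level $t$ has fewer
than $2t$ pairs and at most two twins, so it contributes $O(\omega_t)$ to $\eta_2(Q)$. The
sum of the $\omega_t$ telescopes, and we get
\[ \eta_2(Q)=O\bigl(f(z,d(XZY)+1)\bigr)=O(c(\out(Q))). \]

It remains to compute $\eta_2(Q)$ within a constant factor. We list the symbols $\alpha_x$
and $\beta_y$ and the twins in $O(s)$ time, and scan the levels in increasing order. A
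level $t$ that contains a twin contributes $\Theta(\omega_t)$. Suppose that level $t$
contains no twin, and let $v$ be the number of twins at lower levels. A pair $(x,t)$ with
$x\le t$ is then fresh unless $\alpha_x$ belongs to one of those $v$ twins. The same holds
for the pairs $(t,y)$ with $y<t$ and the symbol $\beta_y$. So level $t$ has exactly
\[ F_t=[t\le q]\,(\min\{t,p\}-v)+[t\le p]\,(\min\{t-1,q\}-v) \]
fresh cells, and it contributes $\Theta(F_t\,\omega_t/(d_0+t))$. Each of the at most $s$
levels is handled in constant time. All the hidden constants depend only on $K$, so the
result can be scaled to an overestimate of $\eta(Q)$. \qed

\end{document}
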